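\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Crossing}{\mathrm{cr}}

\begin{document}

\title{Large knots and meridional boundary slopes are NP-hard to recognize}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{boundary slope, small knot, essential surface, NP-hardness}
\subjclass[2020]{Primary 57K10; Secondary 68Q17}

\begin{abstract}
We show that it is NP-hard to decide, from a diagram of a knot in the 3-sphere,
whether its exterior contains a closed essential surface, and also whether its
meridian is a boundary slope. We further give knots with crossing number $c$
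for which the least genus of a closed essential surface is at least
$\exp(c^{\delta})$, with $\delta>0$ fixed.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $E(K)$. A connected orientable surface
properly embedded in $E(K)$ is \textit{essential} if it is incompressible,
boundary-incompressible, not a sphere and not boundary-parallel. If it has
boundary, the slope of that boundary is a \textit{boundary slope} of $K$. The
knot is \textit{large} if $E(K)$ contains a closed essential surface, and
\textit{small} otherwise.

Two-bridge knots are small \cite{HT}. Among Montesinos knots the large ones were
determined by Oertel \cite{O}, and the boundary slopes by Hatcher and Oertel
\cite{HO}. The two notions are connected by the following case of a theorem of
Culler, Gordon, Luecke and Shalen \cite[Theorem 2.0.3]{CGLS}:
\begin{equation}\label{Eq:CGLS}
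\textit{if the meridian is a boundary slope of $K$, then $K$ is large.}
\end{equation}
Many theorems assume that a knot is small, or that its meridian is not a boundary
slope. The diameter bound of Culler and Shalen \cite{CS} is one example. We ask
how hard it is to check these hypotheses.

\subsection{}

Both are decidable by normal surface theory \cite{JO,JS}. Burton, Coward and
Tillmann \cite{BCT} gave a test for largeness which is practical, although its
worst-case bound is doubly exponential; see also \cite{BT}, and \cite{L3} for a
recent test of incompressibility. The presence of an essential torus can be
certified in polynomial time \cite{HH}. We know of no published lower bound for
either problem.

Hardness results for arbitrary 3-manifolds or for links, such as those in
\cite{AHT,L1,KT}, need not pass to knots in $S^3$. For instance, bounding the
genus of a knot is NP-complete when the ambient manifold varies \cite{AHT}, but
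lies in $\mathrm{NP}\cap\mathrm{coNP}$ for knots in $S^3$ \cite{L2}.

An instance of \textsc{3-Partition} consists of positive integers
$a_1,\dots,a_{3m},s$, written in unary, with $s/4<a_k<s/2$ and $\sum a_k=ms$. It
is \textit{solvable} if the $a_k$ can be divided into triples with sum $s$.
Deciding this is NP-complete \cite{GJ}.

\begin{theorem}\label{Thm:Hard}
From an instance of \textsc{3-Partition} one can construct, in polynomial time, a
diagram of a knot $K\subset S^3$ for which the following are equivalent.
\begin{enumerate}
\item[(a)] The instance is solvable.
\item[(b)] The meridian is a boundary slope of $K$.
\item[(c)] $K$ is large.
\end{enumerate}
\end{theorem}

\begin{corollary}
For knots in $S^3$ given by diagrams, it is NP-hard to decide whether a knot is
large, and NP-hard to decide whether its meridian is a boundary slope. In
particular, smallness has no certificates checkable in polynomial time unless
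$\mathrm{NP}=\mathrm{coNP}$.
\end{corollary}

\subsection{}

It is pointed out in \cite{BCT} that little is known about the least genus of a
closed essential surface for a large knot. The same construction shows that this
genus has no polynomial bound in the crossing number $\Crossing(K)$.

\begin{theorem}\label{Thm:Genus}
There are a constant $\delta>0$ and infinitely many large knots $K\subset S^3$
such that every closed essential surface in $E(K)$ has genus at least
$\exp(\Crossing(K)^{\delta})$.
\end{theorem}

\begin{remark}
We have not tried to optimize $\delta$ or the degree of the reduction, and we do
not discuss membership in NP.
\end{remark}

The strategy comes from the work of Ichihara and Mizushima \cite{IM} on Montesinos
knots. There a boundary slope is a sum of signed local contributions, called the
twist. They compare each edgepath system with the monotonic one, in which all signs
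agree, and find that a nearly extremal twist forces a nearly monotonic system. We
carry this comparison over to a family of plats and prescribe twists just short of
the monotonic values. Then only nearly monotonic systems of signs can occur, and
the positions of their few negative signs encode a partition.

The other main source is Agol's construction of small links \cite{A1}, from which
Worden \cite{W} obtained small knots of large Heegaard genus. We use Agol's
decomposition into octahedra, and Lemma \ref{Lem:Elliptic} is a version, for
actions on trees, of his argument that tubed surfaces compress. Agol chooses his
fillings so as to avoid all boundary slopes, by Hatcher's theorem \cite{H}. Here we
have to decide what happens for a prescribed filling.

Section \ref{Sec:Knots} describes the knots. In Section \ref{Sec:Monotonic} we
state two propositions and deduce both theorems from them. The propositions are
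proved in Sections \ref{Sec:Twist} and \ref{Sec:Surface}. Constants implied by
$O(\cdot)$ are absolute throughout.

\section{Twisted plats and their decomposition into octahedra}\label{Sec:Knots}

\subsection{Twisted plats}

\subsubsection{Wiring diagram}
Let $n$ be odd and larger than a suitable absolute constant $n_0$. Draw $n$
\textit{wires} running upward, numbered from left to right at the bottom. For
$i<j$, the wires $i$ and $j$ cross at height $i+j$, where they occupy the positions
$j-i$ and $j-i+1$. We call this the \textit{staircase}. It reverses the order of
the wires. Above it we allow disjoint pairs of neighboring wires, not involving the
wires $1$ and $2$, to cross an additional even number of times. The gaps between
the wires, together with the far left and the far right, are the \textit{regions}.
A region is \textit{bounded} if it is enclosed by wires.

\subsubsection{The link $L_0$ and the knot $K_0$}
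Regard the diagram as a positive braid in $S^2\times I\subset S^3$, and thicken each
wire to a \textit{tube}. Put two strings in each tube, parallel in the plane of the
diagram. Add a vertical string at the far left and another at the far right. Let
$L_0$ be the plat closure of these $2n+2$ strings, so that the caps join neighboring
tubes, or an outer tube to an outer string.

Color the left and right strings of tube $i$ by $i-1$ and $i$ modulo $2$, and the
far left and far right strings by $0$ and $1$. The caps respect the colors. They
lead from the left string of tube $i$ to the right string of tube $i+1$, and then to
the left string of tube $i+2$. Thus $L_0$ has two components, one of each color.

Put a third string in the middle of each of the tubes $1$ and $2$. Join these two
strings at the bottom and at the top, parallel to the caps already there. This gives
a circle $L'$. Now insert a half twist in each of the two doubled caps. Since the
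two original caps have different colors, this turns $L_0\cup L'$ into a knot $K_0$.

\subsubsection{Twisting circles}
For a wire $i$, let $C_i$ be a level circle around its tube. For a bounded region
$e$, let $C_e$ be a level circle surrounding everything to the left of $e$. Let
$C_-$ and $C_+$ be circles around the lower and upper doubled caps. All these
circles bound disjoint disks. Let $X_L$ be the exterior of $L_0$, the $C_i$ and the
$C_e$. Let $X_K$ be the exterior of $K_0$ and all the circles. We call their
boundary tori \textit{cusps}.

\subsection{Blocks}

A \textit{block} is the product of a four-holed sphere with an interval, with an
essential curve removed from each end, the two curves meeting twice when projected
to the sphere. It has four boundary pairs of pants and six annular cusps. It is the
double of a checkerboard-colored regular ideal octahedron along four faces
\cite[Lemma 2.3 and its proof]{A1}. We call these faces \textit{white} and the
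others \textit{shaded}. Each pair of pants consists of two shaded faces, which meet
along its three seams. Two of the six cusps are opposite vertices of the octahedron
exactly when they lie on no common pair of pants.

\begin{lemma}\label{Lem:Blocks}
The manifold $X_L$ is a union of blocks glued along pairs of pants, one block for
each crossing of the wiring diagram. In each, the cusps of the two wires are
opposite. The manifold $X_K$ consists of these blocks and two more, one in each of
the tubes $1$ and $2$, in which the cusp of the wire is opposite to that of the
middle string.
\end{lemma}

\begin{proof}
Outside the tubes and the two outer strings, a level sphere is an annulus with $n$
holes. The level circles belonging to the regions cut it into pairs of pants, one
for each wire. Each has a left cuff, a right cuff, and a cuff on the tube. At a
crossing one level circle is replaced by another which meets it twice. This gives a
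block, in which the two wires share no pair of pants.

Consider $L_0$ at the lowest level. The circle between two neighboring tubes bounds
a disk in the lower ball meeting $L_0$ once. Hence the pair of pants of a wire
extends to one whose left and right cuffs are meridians of $L_0$. Through the lower
ball, this is parallel to the twice-punctured cross-section of the wire's own tube.
The same holds at the top. So the two end pairs of pants of each wire are identified
through its tube, left cuff to left cuff.

For $K_0$, let $x_1,x_2,x_3$ be the strings of tube $1$ from left to right. The
circle $C_-$ is parallel to a curve around $x_2,x_3$ in the lowest cross-section,
and $C_+$ to a curve around $x_1,x_2$ in the highest. So the tube is a block, with
pairs of pants
\[
(C_1,x_1,C_-),\quad (C_1,C_+,x_3),\quad (C_-,x_2,x_3),\quad (C_+,x_1,x_2).
\]
The first two are identified with the end pairs of pants of the wire as before. The
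last two are glued, with a half twist, to their counterparts in tube $2$, which is
symmetric to tube $1$.
\end{proof}

Let $V$ be the number of blocks of $X_K$. Note that $V>n(n-1)/2$.

\subsection{Slopes}\label{Subsec:Slopes}

A cusp $c$ is a cyclic chain of $O(V)$ annuli, which we call \textit{columns}. Each
column consists of two squares, the links of a vertex in the two octahedra of a
block. Let $\mu_c$ be the class of the core of a column. It is the longitude of
$C_c$ on the cusp of a twisting circle, and the meridian on a cusp of $L_0$ or
$K_0$. Passing from square to square across shaded sides traces one or two closed
\textit{rows}. Let $2\lambda_c$ be their total class, oriented so that
$(\lambda_c,\mu_c)$ is a positive basis for the boundary orientation. One of
$\lambda_c$ and $\lambda_c+\frac12\mu_c$ is an integral class.

For a wire $i$, the class $\lambda_i$ is integral. Indeed, white sides of squares
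join up the ends of the seams leading to the left cuffs, and they close after one
circuit. Inside a tube, with two strings or with three, this curve runs in the plane
of the diagram. So $\lambda_i$ is the same framing of $C_i$ in $X_L$ and in $X_K$.

Suppose that even integers $r_1,\dots,r_n$ with $0<r_i\le V$ are given. Put
$N=V^{16}$. For every other twisting circle choose $r_c\in\{N,N+1\}$ so that
\[
\gamma_c=\lambda_c-\tfrac12 r_c\,\mu_c
\]
is integral, and define $\gamma_i$ by the same formula. Fill the cusp of each
twisting circle along $\gamma_c$. As $\gamma_c$ meets $\mu_c$ once, this inserts
full twists in the strings passing through $C_c$. We obtain a link $L$ and a knot
$K$ in $S^3$.

The meridian of $C_c$ crosses each column in one arc, whose position is determined
by one of finitely many local pictures. Hence the number of full twists is found by
adding local contributions, and its absolute value is $r_c/2+O(V)$. So a diagram of
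$K$ can be written down in time polynomial in $V$.

\subsection{Sign systems}

A \textit{sign system} assigns a sign to each crossing of the wiring diagram. It is
\textit{monotonic} if all signs are positive. Let $M_{ij}$ be the number of
crossings of the wires $i$ and $j$, and $B_{ij}$ the number of negative ones. Both
matrices are symmetric with zero diagonal. The system is \textit{balanced} by a
vector $b$ if
\begin{equation}\label{Eq:Balance}
r_i\,b_i=\bigl((M-2B)\,b\bigr)_i\qquad(i=1,\dots,n).
\end{equation}

\begin{remark}
For even $n$ the plat $L_0$ is already a knot. But then
$\operatorname{diag}(r)-M+2B$ is invertible modulo $2$, so \eqref{Eq:Balance} has no
nonzero solution. This is why we take $n$ odd and join the two components by means
of $L'$.
\end{remark}

\section{Comparison with the monotonic system}\label{Sec:Monotonic}

\subsection{Two propositions}

A closed essential surface in $E(K)$ splits $\pi_1E(K)$ as a nontrivial amalgamated
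product. It therefore gives an action on a simplicial tree with no global fixed
point, in which the peripheral subgroup fixes a vertex. Let $\alpha_i$ be the
translation length of $\mu_i$. We call $\alpha=(\alpha_1,\dots,\alpha_n)$ the
\textit{length vector} of the surface.

\begin{proposition}\label{Prop:Necessary}
Let $\alpha$ be the length vector of a closed essential surface in $E(K)$, and put
$S=\sum\alpha_i$ and $\zeta=V^{-3}$. Then $S>0$, and there is a sign system with the
following properties.
\begin{enumerate}
\item If $\alpha_i>\zeta S$, then
$|r_i\alpha_i-((M-2B)\alpha)_i|\le\zeta S$.
\item If $\alpha_i>\zeta S$ for all $i$, then the system is balanced by $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{Prop:Sufficient}
If some sign system is balanced by a vector of positive integers, then the meridian
is a boundary slope of $K$.
\end{proposition}

\subsection{Proof of Theorem \ref{Thm:Hard}}

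Replacing $a_k$ by $2a_k+1$ and $s$ by $2s+3$, we may assume that every $a_k$ is
odd. Put $H=ms$, and let $n$ be the least odd integer exceeding both $n_0$ and
$1000H^4$. We call the wires $4,6,\dots,6m+2$ \textit{items}. For the $k$-th item
$i$ put $b_i=a_k$ and $c_i=s-a_k$. For every other wire put $b_i=1$ and $c_i=0$. The
sum $Q=\sum b_i$ is odd, and $n\le Q\le n+H$.

For each item $i$, choose $0\le t_i<b_i$ such that $b_i$ divides $Q+2t_i-2c_i$. Let
the wires $i$ and $i-1$ cross $2t_i$ additional times. Let $R$ be the matrix
counting the additional crossings. It has at most one nonzero entry in each row, and
its entries are even and at most $s$. Define $r_i$ by
\begin{equation}\label{Eq:r}
r_ib_i=(Mb)_i-2c_i=Q-b_i+(Rb)_i-2c_i .
\end{equation}
The right side is even and divisible by the odd number $b_i$, so $r_i$ is an even
integer. Also $n/s\le r_i+1\le 2n$. Let $K$ be the knot of Subsection
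\ref{Subsec:Slopes}. Its diagram is obtained in polynomial time.

Given a solution, make a crossing negative when its wires are items in the same
triple. Then $Bb=c$, so the system is balanced by $b$. Thus (a) implies (b) by
Proposition \ref{Prop:Sufficient}, and (b) implies (c) by \eqref{Eq:CGLS}.

Assume (c). Take $\alpha$ and $B$ from Proposition \ref{Prop:Necessary}, and rescale
$\alpha$ so that $S=Q$. Then $\zeta S\le 1/n$. Put $y=\alpha-b$, so that
$\sum y_i=0$.

\begin{claim}
We have $\sum|y_i|\le 20H^2/n$, and the system is balanced by $\alpha$.
\end{claim}

\begin{proof}
If $y_i>0$, then part (1) of the proposition applies to $i$. The monotonic system
gives an upper bound, because $(B\alpha)_i\ge0$. Subtracting \eqref{Eq:r}, we get
\[
(r_i+1)y_i\le (Ry)_i+2c_i+1/n .
\]
Let $y^+$ be the sum of the positive $y_i$. Since $\sum c_i=2H$, summing gives
$(n/s-s)\,y^+\le 4H+1$. Hence $\sum|y_i|=2y^+\le 20H^2/n$. In particular every
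$\alpha_i$ exceeds $1/2$, and part (2) applies.
\end{proof}

\begin{claim}
We have $Bb=c$.
\end{claim}

\begin{proof}
Let $z=Bb-c$, an integer vector. Subtracting \eqref{Eq:r} from the balance equation
for $\alpha$ gives
\[
(r_i+1)y_i=-2z_i+((R-2B)y)_i .
\]
The entries of $R-2B$ have absolute value at most $3H$, so the last term has
absolute value at most $60H^3/n<1$. Therefore $z_i\ne0$ implies $y_iz_i<0$ and
$|z_i|\le(r_i+1)|y_i|\le40H^2$. It follows that $|y\cdot z|\le800H^4/n<1$.

The symmetric matrix $\operatorname{diag}(r)-M+2B$ sends $\alpha$ to $0$ and $b$ to
$2z$. Thus $\alpha\cdot z=0$, and $y\cdot z=-b\cdot z$ is an integer. So
$y\cdot z=0$, which forces $z=0$.
\end{proof}

By Claim 2, negative crossings occur only between items. Two items cross just once,
so $B$ is the adjacency matrix of a simple graph on the items. The weights $b_j$ of
the neighbors of $i$ add up to $s-b_i\in(s/2,3s/4)$. Hence $i$ has exactly two
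neighbors. The graph is a union of cycles, on which any three consecutive weights
add up to $s$. So the weights have period three along each cycle. A cycle of length
divisible by three splits into triples with sum $s$. On the other cycles every
weight is $s/3$, and the total number of their vertices is divisible by three. Thus
(a) holds. \qed

\subsection{Proof of Theorem \ref{Thm:Genus}}

Let $k$ be large and odd. Let $p_1,\dots,p_k$ be the first $k$ odd primes, with sum
$n$ and product $P$. Use the staircase alone. Assign a prime $p(i)$ to each wire,
using $p_j$ exactly $p_j$ times. Put $d_i=kp(i)$ and $r_i=d_i-1$. Then $d_i\le V$
and $\sum1/d_i=1$. The monotonic system is balanced by $b_i=P/p(i)$, so $K$ is
large.

Let $F$ be a closed essential surface of genus $g$, with length vector $\alpha$. By
Proposition \ref{Prop:Necessary}(1), we have $\alpha_i/S\le1/d_i+\zeta$ for every
$i$. Both $\alpha_i/S$ and $1/d_i$ sum to $1$, so
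$\alpha_i/S\ge1/d_i-n\zeta>\zeta$. By part (2), $d_i\alpha_i=S-2(B\alpha)_i\le S$.
Summing again shows that $d_i\alpha_i=S$ for all $i$. The $\alpha_i$ are integers,
so $kP$ divides $S$, and $\alpha_1\ge3^{k-1}$.

Isotope $F$ to meet the cores of the filling solid tori in the least number $\beta$
of points. Then $F\cap X_K$ is essential in $X_K$. Since $\mu_1$ is homotopic to one
of the cores, $\beta\ge\alpha_1$. The regular octahedra give $X_K$ a complete
hyperbolic structure \cite[Lemma 2.3]{A1}. It has cusp neighborhoods with disjoint
interiors whose boundaries are tiled by unit squares. On these, each $\gamma_c$ has
length at least $n-1\ge13$. The total length of the boundary slopes of an essential
surface is at most the area $2\pi|\chi|$ of a pleated representative; see
\cite[Section 5]{A2}. Thus $13\beta\le2\pi(2g-2+\beta)$, and
$g\ge\beta/2\ge3^{k-1}/2$. On the other hand, $\Crossing(K)$ is bounded by a
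polynomial in $n$, hence by a polynomial in $k$. \qed

\section{Calculation of the twists}\label{Sec:Twist}

In this section we prove Proposition \ref{Prop:Necessary}. Let $T$ be the tree of
the given surface. The group $\pi_1X_K$ acts on $T$ through $\pi_1E(K)$. For each
cusp $c$, let $\alpha_c$ be the translation length of $\mu_c$. It is zero for the
cusp of $K$. Let $\Lambda$ be the maximum of all $\alpha_c$, and let $A$ be the
maximum over the cusps which are not wires.

\subsection{Isometries of trees}

Write $|g|$ for the translation length of $g$, and $\Min(g)$ for its axis or its
fixed tree. We use the following standard facts \cite{CM,S}.
\begin{enumerate}
\item[(T1)] $d(x,gx)=|g|+2d(x,\Min(g))$. In particular, $|gh|\le|g|+|h|$ if
$\Min(g)$ meets $\Min(h)$.
\item[(T2)] If $\Min(g)$ and $\Min(h)$ are at distance $D>0$, then
$|gh|=|g|+|h|+2D$. The axis of $gh$ contains the bridge between them, directed from
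$\Min(h)$ to $\Min(g)$, and meets them in segments of lengths $|h|$ and $|g|$.
\item[(T3)] Finitely many subtrees which meet pairwise have a common point.
\end{enumerate}
A subgroup is \textit{elliptic} if it fixes a point. For $x,y\in T$, let
$\tau(g;x,y)$ be $|g|$ times the signed distance from the projection of $x$ to that
of $y$ on the oriented axis of $g$. It is zero if $|g|=0$. Note that
$\tau(g^{-1};y,x)=\tau(g;x,y)$.

\subsection{The twist of a square}

\subsubsection{Base points}
By Lemma \ref{Lem:Blocks} and its proof, a shaded face either has exactly one vertex
on a wire, or has one vertex on $C_\pm$ and two on $K$. Call this single vertex its
\textit{apex}. For a lift of the face to the universal cover, the three cuffs give
elements of $\pi_1X_K$ with product $1$. Let $g,h$ be those at the two vertices
other than the apex. Choose a point of $\Min(g)\cap\Min(h)$ if there is one, and
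otherwise the midpoint of the bridge. We make these choices equivariantly, and call
the result the \textit{base point} of the lifted face. By (T1) and (T2), each of the
three elements moves it by at most $2\Lambda$.

\subsubsection{Labels}
Take a lifted octahedron. Number its shaded faces $1,\dots,4$, and let
$x_1,\dots,x_4$ be their base points. The faces $k$ and $l$ share one vertex $kl$.
Let $g_{kl}$ be the element $\mu^{\pm1}$ at this vertex, with the sign for which the
direction from face $k$ to face $l$, followed by $g_{kl}$, is a positive basis. The
\textit{twist} of the square at this vertex is
\[
\tau_{kl}=\tau(g_{kl};x_k,x_l)=\tau_{lk}.
\]
Let $u_a$ be the path to the other octahedron of the block through the white face
opposite to face $a$. After an odd permutation of the numbers if necessary,
$g_{12}=u_3u_4^{-1}$. Such a numbering is \textit{admissible}. Even permutations are
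realized by rotations of the octahedron, so $g_{kl}=u_au_b^{-1}$ whenever
$(k,l,a,b)$ is even. Hence
\begin{equation}\label{Eq:Relations}
g_{12}=g_{14}^{-1}g_{13}^{-1}=g_{24}g_{23},\qquad g_{34}=g_{23}g_{13},
\end{equation}
and the same holds after any even permutation.

\begin{lemma}\label{Lem:Sum}
The twists of the squares on the cusp of a twisting circle $C_c$ add up to
$r_c\alpha_c^2$. Those on the cusp of $K$ vanish.
\end{lemma}

\begin{proof}
If $\alpha_c=0$, all twists on the cusp vanish. Otherwise the cusp group translates
the axis of $\mu_c$ by a homomorphism $\theta$ with $\theta(\mu_c)=\alpha_c$. Along
a closed row of class $\rho$ the twists telescope to
$\tau(\mu_c;x,\rho x)=\alpha_c\theta(\rho)$. So the total is
$\alpha_c\theta(2\lambda_c)$. Finally, $\theta(\gamma_c)=0$ gives
$\theta(2\lambda_c)=r_c\alpha_c$.
\end{proof}

\subsection{Estimates in one octahedron}

A single twist need not be $O(\Lambda^2)$, since base points may be far apart. The
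large terms cancel, however.

\begin{lemma}\label{Lem:Cancel}
The six twists of an octahedron add up to $O(\Lambda^2)$.
\end{lemma}

\begin{proof}
By (T1), $x_k$ and $x_l$ are within $\Lambda$ of $\Min(g_{kl})$. So the points of
$[x_k,x_l]$ at distance more than $\Lambda$ from both ends lie in $\Min(g_{kl})$.
Put $s_{kl}=\pm|g_{kl}|$ according as $g_{kl}$ moves these points toward $x_l$ or
toward $x_k$, and $s_{kl}=0$ if there are none. Then
$\tau_{kl}=s_{kl}\,d(x_k,x_l)+O(\Lambda^2)$.

The convex hull of $x_1,\dots,x_4$ is a union of at most five segments whose
interiors contain no $x_k$ and no branch point of the hull. Each segment divides
$\{1,2,3,4\}$ into two sets $I$ and $J$. It contributes its length times
$\sum_{k\in I,\,l\in J}s_{kl}$ to the sum. If the length is at most $12\Lambda$,
this is $O(\Lambda^2)$. Otherwise each of the three or four elements $g_{kl}$
concerned shifts the points of the segment within $3\Lambda$ of its midpoint by
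$s_{kl}$. By \eqref{Eq:Relations}, their product in a suitable order is $1$. So the
$s_{kl}$ add up to zero.
\end{proof}

\begin{lemma}\label{Lem:Crossing}
\textup{(1)} Each crossing of wires $i$ and $j$ has a sign $\varepsilon$ with the
following property. If $\alpha_i>2A$, then both squares of the block on the cusp $i$
have twist $\frac12\varepsilon\alpha_i\alpha_j+O(A\Lambda)$; and likewise for $j$.

\textup{(2)} If $i\in\{1,2\}$ and $\alpha_i>2A$, then both squares of the block in
tube $i$ on the cusp $i$ have twist $O(A\Lambda)$.

\textup{(3)} If $\alpha_i>2A$ for every wire $i$, then all squares on the other
cusps have twist $O(A^2)$.
\end{lemma}

\begin{proof}
Number an octahedron admissibly so that the vertex $12$ is on the wire $i$, and
assume $\alpha_i>2A$. Let $\ell$ be the oriented axis of $g_{12}$, and put
$\alpha'=|g_{34}|$. The four elements $g_{13},g_{14},g_{23},g_{24}$ have lengths at
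most $A$. Write $I_{kl}=\Min(g_{kl})$. By \eqref{Eq:Relations} and (T1), $I_{13}$
misses $I_{14}$, and $I_{23}$ misses $I_{24}$. By (T2), each of these four trees
meets $\ell$ in a segment of length at most $A$, and $x_1,x_2\in\ell$. For a
suitable coordinate on $\ell$ and some real $t$, their positions are as follows, up
to errors $O(A)$:
\[
\begin{array}{cccccc}
I_{13}&I_{14}&I_{23}&I_{24}&x_1&x_2\\
0&\alpha_i/2&t&t+\alpha_i/2&\alpha_i/4&t+\alpha_i/4 .
\end{array}
\]
The distance between two subtrees meeting $\ell$ is the distance between their
intersections with $\ell$. With $w=g_{13}g_{24}$, we obtain from (T1) and (T2)
\[
\tau_{12}=\alpha_it+O(A\Lambda),\qquad \alpha'=2|t|+O(A),\qquad
|w|=|\alpha_i+2t|+O(A).
\]
In a tube we have $\alpha'=0$, and (2) follows.

(1): Here $\alpha'=\alpha_j$. Choose $\varepsilon=\pm1$ so that
$|\alpha_i+\varepsilon\alpha_j|$ is as close as possible to $|w|$. If $\varepsilon$
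is the sign of $t$, the formula follows. If not, then
$\min(\alpha_i,\alpha_j)=O(A)$, and it follows again.

It remains to see that $|w|$ is the same for all four squares. The vertex $34$ is
treated by the even permutation $(13)(24)$, which replaces $w$ by
$(g_{24}g_{13})^{-1}$. The other octahedron is a mirror image, so an admissible
numbering of it has the paths $u_2^{-1},u_1^{-1},u_3^{-1},u_4^{-1}$. This replaces
$w=u_4u_2^{-1}u_3u_1^{-1}$ by $u_4^{-1}u_1u_3^{-1}u_2$. Both new loops are freely
homotopic to $w^{-1}$.

(3): Consider a vertex $kl$ with $k\in\{1,2\}$, $l\in\{3,4\}$ and $|g_{kl}|>0$. A
point of $\ell$, such as $x_k$, projects on $I_{kl}$ into the segment
$I_{kl}\cap\ell$, of length at most $A$. At a crossing, $x_l$ is the midpoint of the
bridge between $I_{1l}$ and $I_{2l}$, so it lies on $\ell$ too.

In a tube, the vertex $kl$ is on $C_\pm$, and it is the apex of face $l$. The other
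two elements of this face fix disjoint trees, one of which is $I_{k'l}$, where
$\{k,k'\}=\{1,2\}$. By (T2), $I_{kl}$ meets $I_{k'l}$ in a single point, which is
within $A$ of $x_l$. This point lies on $\ell$ by (T3). In both cases
$|\tau_{kl}|\le2A^2$.
\end{proof}

\subsection{The case of elliptic cusps}

\begin{lemma}\label{Lem:Elliptic}
We have $\Lambda>0$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda=0$. The group of a block is generated by the elements
$u_au_4^{-1}$ with $a\le3$. These and their pairwise quotients have length zero, so
the group is elliptic by (T2) and (T3). Note also that the group of a block is
generated by those of any two of its pairs of pants, based on their common cusp.

Let $Y$ be the part of $S^2\times I$ outside the tubes and the two outer strings,
after the twisting. It is the product of an annulus with $n$ holes and an interval.
For $i\le j$, at heights between $i+j-1$ and $i+j+1$ in the staircase, the wires
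$i,\dots,j$ occupy the leftmost positions. Let $e_{ij}$ be the region just to their
right. Let $G_{ij}$ be the group of the part of such a level of $Y$ lying to the left
of $e_{ij}$. By the product structure, it does not depend on the level in this range.

We show that $G_{ij}$ is elliptic, by induction on $j-i$. For $j-i\le1$ it is
contained in the group of a block. Let $1<i\le j<n$, and take a base point over
$e_{ij}$. This region is bounded on the right first by the wire $i-1$ and then by the
wire $j+1$. Let $P$ and $P'$ be the groups of the two corresponding pairs of pants.
All three of $G_{ij},P,P'$ contain the level circle of $e_{ij}$, so twisting along
that circle does not change them. We have
\[
\langle G_{ij},P\rangle=G_{i-1,j},\qquad
\langle G_{ij},P'\rangle=G_{i,j+1},\qquad
\langle G_{ij},P,P'\rangle=G_{i-1,j+1},
\]
and $\langle P,P'\rangle$ is the group of the block where $i-1$ crosses $j+1$. So the
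three fixed trees meet pairwise, and $G_{i-1,j+1}$ is elliptic by (T3).

Thus $\pi_1Y=G_{1n}$ is elliptic. The group of each tube minus $K$ is generated by
one or two pairs of pants having a cuff on its wall. By the proof of Lemma
\ref{Lem:Blocks}, these are parallel into $Y$ with that cuff fixed. So the image of
$\pi_1Y$ in $\pi_1E(K)$ contains the image of the group of a punctured level sphere.
This is a bridge sphere, so the image is everything. Hence $\pi_1E(K)$ has a global
fixed point, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Necessary}}

Add all twists, first by cusps and then by octahedra. Lemmas \ref{Lem:Sum} and
\ref{Lem:Cancel} give
\[
\sum_c r_c\alpha_c^2=O(V\Lambda^2).
\]
Every $r_c$ is positive, so $NA^2=O(V\Lambda^2)$, that is,
$A=O(V^{-15/2}\Lambda)$. Since $\Lambda>0$ and $V$ is large, $\Lambda$ is attained on
a wire. Hence $0<\Lambda\le S$ and $2A<\zeta S$.

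Take the signs from Lemma \ref{Lem:Crossing}(1). Suppose $\alpha_i>\zeta S$. Adding
the twists on the cusp $i$, we find
\begin{equation}\label{Eq:Approx}
r_i\alpha_i^2=\alpha_i\bigl((M-2B)\alpha\bigr)_i+O(VA\Lambda).
\end{equation}
After division by $\alpha_i$ the error is $O(V^{-7/2}S)$. This proves (1).

Suppose that $\alpha_i>\zeta S$ for all $i$ and that $A>0$. Apply Lemmas
\ref{Lem:Sum} and \ref{Lem:Crossing}(3) to a cusp where $A$ is attained. We get
$NA^2=O(VA^2)$, which is impossible. So $A=0$, and \eqref{Eq:Approx} has no error
term. This proves (2). \qed

\section{Surfaces for balanced sign systems}\label{Sec:Surface}

In this section we prove Proposition \ref{Prop:Sufficient}. Fix a sign system
balanced by positive integers $b_1,\dots,b_n$. We first build a closed surface
disjoint from the link $L$, and then see how it meets $K$.

\subsection{Construction of the surface}

In an octahedron of $X_L$, call the two vertices on wires the \textit{poles}. Each
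equatorial edge lies in one shaded face. Give it the length $b_i$, where $i$ is the
pole of that face. The equator then bounds a rectangle $\Pi$ with sides $b_i$ and
$b_j$. With its poles truncated, the octahedron is $\Pi\times[-1,1]$, and the other
four vertices are the midpoints of the vertical edges. All faces are glued by
isometries in this model.

Choose coordinates $(x,y)$ on $\Pi$, with the origin at a corner, and put
\[
\varphi=\operatorname{dist}(x\pm y,\mathbb Z)\in[0,\tfrac12]
\]
on $\Pi\times[-1,1]$. On each side of $\Pi$ this is the distance to the nearest
integer point, whichever sign is used. So these functions fit together.

The choice of sign is the choice of the two opposite corners at which a level line
enters $\Pi$. The half turn of the octahedron about these corners exchanges the poles
and preserves the coloring. So the level lines have slopes of the same sign at both
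poles, with respect to $(\lambda,\mu)$. In both octahedra at a crossing with sign
$\varepsilon$, we choose the slope to be $-\varepsilon$.

On the cusp $i$, a crossing with the wire $j$ now gives a column of circumference
$2b_i$ and width $b_j$, foliated by lines of slope $-\varepsilon$. The level curves
are therefore parallel simple closed curves in the direction
\[
\lambda_i-\frac{((M-2B)b)_i}{2b_i}\,\mu_i=\gamma_i .
\]
Extend $\varphi$ over the filling solid torus, constant on meridian disks.

Let $c$ be any other cusp of $X_L$, truncated near its vertex. It bounds a solid
torus $U_c\subset S^3$. This is a filling solid torus $U_e$, or a neighborhood
$U_\pm$ of a component of $L$. Let $Z$ be the set $\varphi^{-1}(0)$ outside these
solid tori. It is a properly embedded surface. Indeed, near a vertical edge it is the
product of that edge with a piece of a level curve on the cusp of a wire, and
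elsewhere the assertion is clear.

The two octahedra of a block are mirror images and carry slopes of the same sign.
Hence each corner is entered by a level line in exactly one of them. So $Z$ crosses
each column of $\partial U_c$ along a diagonal of one square, and
$Z\cap\partial U_c$ is a single curve $\sigma_c$ of class $\lambda_c+O(V)\mu_c$. In
particular,
\begin{equation}\label{Eq:Winding}
\sigma_e\text{ winds at least twice around }U_e .
\end{equation}

For small $\eta>0$ put $W'=\{\varphi\ge\eta\}$. It is an $I$-bundle over the closed
surface $\varphi^{-1}(1/2)$. The closure $W$ of its complement in $S^3$ is a regular
neighborhood of $Z\cup\bigcup U_c$. We regard $W$ as an $I$-bundle over $Z$, attached
to the solid tori $U_c$ along annuli with cores $\sigma_c$. Let $F=\partial W$.

\begin{lemma}\label{Lem:NoSphere}
No component of $F$ is a sphere, and no component of $Z$ is a disk.
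\end{lemma}

\begin{proof}
Each $U_c$ carries one curve of $\partial Z$. So a component of $W$ contains just one
component $Z_0$ of $Z$. If $Z_0$ has boundary, then the boundary of this component of
$W$ is connected, with Euler characteristic $2\chi(Z_0)$. It is a sphere exactly when
$Z_0$ is a disk. The curve $\sigma_e$ bounds no disk of $Z$, since by
\eqref{Eq:Winding} this would give a punctured lens space in $S^3$. Hence some
component of $F$ is not a sphere.

The remaining components of $W$, and those of $W'$, are products over closed
surfaces. So in every component of $W$ or $W'$ all boundary components have the same
genus. As $S^3$ is connected, $F$ contains no sphere, and then $Z$ contains no disk.
\end{proof}

\subsection{Position of the knot}\label{Subsec:Position}

In each of the tubes $1$ and $2$, isotope the middle string to follow one of the
other two strings, cross the tube along the seam between them, and then follow the
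other. This seam is an equatorial edge. The circle $L'$ now consists of two
equatorial edges and of one arc in each of $U_-$ and $U_+$. Each arc runs once past a
cap, transversely to the meridian disks, and winds $O(V)$ times around the core
relative to $\sigma_\pm$.

The equatorial edges are transverse to the level surfaces of $\varphi$. So we may
assume that they meet the $I$-bundles in fibers. The knot $K$ is obtained from
$L\cup L'$ by inserting at least $N-O(V)$ half twists between the arc and the core in
each of $U_\pm$. It is disjoint from the $U_e$.

\begin{lemma}\label{Lem:SolidTorus}
Let $D$ be a disk properly embedded in $U_c-K$ whose boundary meets $\sigma_c$
transversely in at most one point. Then $\partial D$ bounds a disk in
$\partial U_c-K$.
\end{lemma}

We postpone the proof to the last subsection.

\subsection{Proof of Proposition \ref{Prop:Sufficient}}

We show that $F-K$ is incompressible in $S^3-K$. It is incompressible in $W'-K$,
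being the horizontal boundary of an $I$-bundle.

Suppose that $D$ is a compressing disk in $W-K$, meeting the attaching annuli in as
few components as possible. These annuli are incompressible on both sides, by Lemmas
\ref{Lem:NoSphere} and \ref{Lem:SolidTorus}. The usual surgeries then show that every
component of the intersection is a spanning arc of an annulus.

If there is such an arc, an outermost subdisk of $D$ lies in one piece, and its
boundary meets $\bigcup\sigma_c$ once. In a solid torus this contradicts Lemma
\ref{Lem:SolidTorus}. In the $I$-bundle it is also impossible, as the subdisk would
meet $Z$ in a compact 1-manifold with one endpoint. So $D$ misses the annuli. It
cannot lie in the $I$-bundle, whose horizontal boundary is incompressible. If it lies
in $U_c$, then $\partial D$ bounds a disk in $\partial U_c-K$. This disk misses the
essential curve $\sigma_c$, and so lies in $F-K$. This is a contradiction.

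The knot meets $F$, since an equatorial edge passes through $W'$. So some component
of $F\cap E(K)$ has nonempty meridional boundary. It has positive genus by Lemma
\ref{Lem:NoSphere}. An orientable incompressible surface in a knot exterior which has
boundary and is not an annulus is essential. Hence the meridian is a boundary slope.
\qed

\subsection{The solid tori}

\begin{proof}[Proof of Lemma \ref{Lem:SolidTorus}]
For $U_e$ this follows from \eqref{Eq:Winding}. Let $U=U_\pm$ and
$\sigma=\sigma_\pm$. Choose a meridian disk $D_0$ missing the arc of $L'$. It meets
$K$ once and $\sigma$ once. Cutting along $D_0$ gives a ball $\Omega$ which meets $K$
in a rational tangle. One endpoint of the tangle lies on each end disk, and two lie
on the side annulus. Extend $\sigma$ across the end disks to an arc $\hat\sigma$
joining their punctures.

Choose slopes on the four-punctured sphere $\partial\Omega-K$ so that $\hat\sigma$
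has slope $0$, and the meridian of $U$ surrounding the twists has slope $\infty$.
Exactly one essential curve on this sphere bounds a disk in $\Omega-K$. By Subsection
\ref{Subsec:Position}, its slope is an integer of absolute value at least $N-O(V)$.
So it meets $\hat\sigma$ at least twice. Consequently,
\begin{quote}
($*$) if the boundary of a disk in $\Omega-K$ meets $\hat\sigma$ at most once, then
it bounds a disk in $\partial\Omega-K$.
\end{quote}

Take a counterexample $D$ to the lemma with $|\partial D\cap\partial D_0|$ minimal. A
closed curve of $D\cap D_0$ cannot surround the puncture, because a meridian of $K$
is not null-homotopic in $S^3-K$. So all closed curves can be removed by surgery.

Suppose that arcs remain. Then $D$ has at least two outermost subdisks, and one of
them misses $\sigma$. Its boundary consists of an arc in an end disk and an arc
$\beta$ in the side annulus. We can draw $\hat\sigma$ to meet the first arc at most
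once. By ($*$), the two arcs bound a disk in $\partial\Omega-K$. The part of this
disk in the side annulus is an unpunctured bigon between $\beta$ and $\partial D_0$.
The arc $\sigma$ misses $\beta$ and reaches the other end disk, so it misses the
bigon. Pushing $\partial D$ across the bigon reduces $|\partial D\cap\partial D_0|$,
contrary to minimality.

Thus $D$ lies in $\Omega$, and by ($*$) its boundary bounds a disk in
$\partial\Omega-K$. That disk misses the punctured end disks, so it lies in
$\partial U-K$.
\end{proof}

\end{document}
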